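\documentclass[11pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[The Neumann--Steklov ratio of convex domains]{On the ratio between Neumann and Steklov eigenvalues of plane convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $F(\Omega)=|\Omega|\mu_1(\Omega)/(P(\Omega)\sigma_1(\Omega))$, the ratio of the normalized first Neumann and Steklov eigenvalues of a plane convex domain. Henrot and Michetti proved that $0.627<F\le 9.04$ and conjectured that $1\le F\le 2$. We show that the conjectured upper bound is false: thin isosceles triangles satisfy $F>2$, and as a consequence $F$ has a maximizer. We prove the sharp lower bound $F>1$ for centrally symmetric domains and for domains whose width is at most one seventh of the diameter. The same bound holds for circumscribed polygons, and we settle the one-dimensional limit problem. For arbitrary convex domains we obtain $\pi^2/12\le F<5.81$.
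\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded convex open set, with area $A$, perimeter $P$, diameter $D$ and minimal width $w$. We denote by $\mu_1(\Omega)$ and $\sigma_1(\Omega)$ the first non-zero eigenvalues of the Neumann and Steklov problems
\[
\begin{cases}-\Delta u=\mu u&\text{in }\Omega,\\ \partial_\nu u=0&\text{on }\partial\Omega,\end{cases}
\qquad\qquad
\begin{cases}\Delta v=0&\text{in }\Omega,\\ \partial_\nu v=\sigma v&\text{on }\partial\Omega.\end{cases}
\]
Write $\av{\cdot}_\Omega$, $\av{\cdot}_\partial$ for mean values over $\Omega$ and $\partial\Omega$, and $\Var_\Omega$, $\Var_\partial$ for the corresponding variances. Then, with minima over non-constant $f\in H^1(\Omega)$,
\begin{equation}\label{eVar}
\mu_1=\min\frac{\av{|\nabla f|^2}_\Omega}{\Var_\Omega f},\qquad
\frac{P\sigma_1}{A}=\min\frac{\av{|\nabla f|^2}_\Omega}{\Var_\partial f}.
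\end{equation}
Our subject is the scale invariant functional
\[
F(\Omega)=\frac{A\,\mu_1(\Omega)}{P\,\sigma_1(\Omega)} .
\]
It was introduced by Henrot and Michetti \cite{HM}, who proved
\begin{equation}\label{eHM}
0.627\ldots=\frac{\pi^2}{6\sqrt[3]{18}}\le F(\Omega)\le 9.04 .
\end{equation}
From numerical experiments they conjectured that $1\le F\le2$, and that the value $1$ is approached only by collapsing rectangles. They also showed that along domains collapsing with a concave profile $h\ge0$ on $(0,1)$, $F$ tends to
\[
F(h)=\frac{\mu_1(h)\int_0^1h}{\sigma_1(h)} .
\]
Here $\mu_1(h)$ and $\sigma_1(h)$ are the first non-zero eigenvalues of $-(hu')'=\mu hu$ and $-(hv')'=\sigma v$, with natural boundary conditions. Acampora, Amato and Cristoforoni \cite{AAC} then proved that $F(h)\le2$ for every $h$, with equality for triangular profiles, and that $F(h)\ge1$ when $h(x)=h(1-x)$. We know of no improvement of \eqref{eHM} for two-dimensional domains.

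Section \ref{sThin} deals with thin domains. We first remove the symmetry assumption of \cite{AAC}.

\begin{theorem}\label{t1D}
Every non-negative concave $h\not\equiv0$ on $(0,1)$ satisfies
\[
\mu_1(h)\int_0^1h\,dx\ \ge\ 2\pi^2\int_0^1h\sin^2(\pi x)\,dx\ \ge\ \sigma_1(h).
\]
Thus $F(h)\ge1$. Moreover $F(h)=1$ only if $h$ is constant.
\end{theorem}

So the conjecture is true in the limit. Its upper half nevertheless fails for genuine domains. We write $j_{n,1}$ for the first positive zero of the Bessel function $J_n$.

\begin{theorem}\label{tTri}
The isosceles triangle $\mathcal T_\alpha$ with apex angle $2\alpha$ satisfies
\[
F(\mathcal T_\alpha)\ge 2+\frac{j_{1,1}^2}{18}\,\alpha^2-O(\alpha^3)\qquad\text{as }\alpha\to0 .
\]
The supremum of $F$ over convex domains is therefore larger than $2$. It is attained.
\end{theorem}

In Section \ref{sBounds} we improve both constants in \eqref{eHM}.

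\begin{theorem}\label{tBounds}
Every bounded convex open set $\Omega\subset\R^2$ satisfies
\[
0.822<\frac{\pi^2}{12}\le\frac{D^2\mu_1}{12}\le F(\Omega)\le 1+D\sqrt{\mu_1}\le 1+2j_{0,1}<5.81 .
\]
\end{theorem}

In Section \ref{sSharp} we prove the lower half of the conjecture for three classes.

\begin{theorem}\label{tSharp}
We have $F(\Omega)>1$ if the convex domain $\Omega$ satisfies one of the following conditions:
\begin{enumerate}[(i)]
\item $w\le D/7$;
\item $\Omega$ is centrally symmetric;
\item $\Omega$ is a polygon circumscribed about a circle, for instance a triangle.
\end{enumerate}
In classes (i) and (ii) the infimum of $F$ equals $1$. Every minimizing sequence there is asymptotically a collapsing rectangle: $w/D\to0$ and $A/(wD)\to1$.
\end{theorem}

We do not prove $F>1$ for all convex domains, and we do not determine the maximum of $F$. These two problems are discussed in Section \ref{sOpen}.

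Throughout we use that $A$, $P$, $\mu_1$ and $\sigma_1$ are continuous under Hausdorff convergence to a convex domain \cite{HP,Bog}.

\section{Thin domains}\label{sThin}

\subsection{Reduction to one dimension}
We describe a convex domain as
\begin{equation}\label{eDom}
\Omega=\{0<x<L,\ a(x)<y<b(x)\},\qquad h=b-a .
\end{equation}
We call this position \emph{normal} if $a$ is minimal and $b$ is maximal at one and the same point $x_0$. Then $a'b'\le0$ and $|a'|+|b'|=|h'|$. A strip of minimal width is crossed orthogonally by a chord of $\Omega$. Hence every convex domain has a normal position with $\max h=w$.

Comparisons between $\mu_1(\Omega)$ and $\mu_1(h)$ can be found in \cite{WX,Hu}. We need the following explicit form.

\begin{lemma}\label{lSlice}
Let $\Omega$ be a convex polygon as in \eqref{eDom}, with $\mu=\mu_1(\Omega)$ and $\sqrt\mu\max h<\pi$. Set
\[
N=2\sum_{n\ge1}\frac{(a'-(-1)^nb')^2}{n^2\pi^2-\mu h^2}.
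\]
Then there is $f\not\equiv0$ with $\int hf=0$ and $\int h(1+N)^{-1}f'^2\le\mu\int hf^2$. If the position is normal and $\mu=1$, then
\begin{equation}\label{eN}
N\le c(h)\,\frac{a'^2+b'^2}{h^2},\qquad c(h):=1-h\cot h .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be an eigenfunction. Parametrize each vertical chord by $y=a+\tau h$, $0<\tau<1$, denote means over the chord by a bar, and put $f=\bar u$. Expand $u_y=\sum\beta_n\sqrt2\sin n\pi\tau$. Then $\overline{(u-f)^2}=\sum h^2\beta_n^2/(n\pi)^2$ and
\[
f'=\overline{u_x+(a'+\tau h')u_y}=\overline{u_x}+\sum_{n\ge1}\frac{\sqrt2\,(a'-(-1)^nb')}{n\pi}\,\beta_n .
\]
By the Cauchy--Schwarz inequality,
\[
\frac{f'^2}{1+N}\le(\overline{u_x})^2+\sum_{n\ge1}\Big(1-\frac{\mu h^2}{n^2\pi^2}\Big)\beta_n^2\le\overline{|\nabla u|^2-\mu u^2}+\mu f^2 .
\]
Multiply by $h$ and integrate. If $f\equiv0$, the same inequality forces all $\beta_n=0$, hence $u\equiv0$.

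For \eqref{eN}, expand the square in $N$. The terms containing $a'b'$ have a non-positive sum when $a'b'\le0$, and $2\sum(n^2\pi^2-h^2)^{-1}=c(h)/h^2$.
\end{proof}

We study the one-dimensional problem through its Pr\"ufer angle. Let $h$ be positive, concave and piecewise affine on $[0,L]$, with maximum $w$ at $x_0$. Put
\[
A=\int_0^Lh,\quad T=\frac{|h'|}h,\quad \omega=\frac\pi L,\quad J=2\omega^2\int_0^Lh\sin^2\omega x\,dx,\quad G(t)=t-\sin t\cos t .
\]
Let $d=x$ on $(0,x_0)$ and $d=L-x$ on $(x_0,L)$. By concavity, $T\le1/d$.

\begin{lemma}\label{lPrufer}
Let $N$ be piecewise continuous with $0\le N\le\frac34T^2$. Assume that the first non-zero Neumann eigenvalue of $-(h(1+N)^{-1}f')'=\lambda hf$ equals $1$. Then $L\ge\pi$, and there is an increasing Lipschitz map $\theta$ of $[0,L]$ onto $[0,\pi]$ with the following properties. Put $t=\theta$ on $(0,x_0)$ and $t=\pi-\theta$ on $(x_0,L)$. Then
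\begin{gather}
\frac d2\le t\le d,\qquad \theta'\ge1-\frac1{2d},\qquad (d-t)\theta'\ge\frac T4\sin^2t,\label{eP1}\\
\cot t\ge\cot d+\frac T2\qquad\text{if }d<\pi,\label{eP2}\\
A\ge J+\int_0^L\big(2|h'|(d-t)\theta'-hN\big)\sin^2t\,dx,\label{eP3}\\
(L-\pi)w=\int_0^L\big(|h'|(d-G(t))-hN\sin^2t\big)\,dx.\label{eP4}
\end{gather}
\end{lemma}

\begin{proof}
Let $f$ be the eigenfunction with $f(0)>0$. The flux $W=-hf'/(1+N)$ is positive in $(0,L)$, vanishes at both ends, and satisfies $W'=hf$. Define $\theta\in(0,\pi)$ by $\cot\theta=W'/W$. Then $\theta(0)=0$, $\theta(L)=\pi$ and
\begin{equation}\label{eTheta}
\theta'=1-\frac{h'}h\sin\theta\cos\theta+N\sin^2\theta .
\end{equation}
Define $\vartheta\in(0,\pi)$ by $\cot\vartheta=\cot\theta-h'/(2h)$. Where $h$ is affine,
\[
\vartheta'=1-\big(\tfrac34T^2-N\big)\sin^2\vartheta\le1,
\]
and at the corners of $h$ the function $\vartheta$ jumps downwards. Hence $\vartheta\le x$, and in particular $L\ge\pi$.

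By the symmetry $x\mapsto L-x$, it suffices to prove \eqref{eP1} and \eqref{eP2} on $(0,x_0)$. There $\theta\le\vartheta\le x$, which gives \eqref{eP2}. From \eqref{eTheta} we get $\theta'\ge1-1/(2x)$ and $\theta'\ge1-\theta/x$. The latter reads $(x\theta)'\ge x$, so $\theta\ge x/2$. Since $T\le1/x\le1/\sin\vartheta$, we also have
\[
\theta'\ge\sin^2\theta\Big(\frac1{\sin^2\vartheta}-\frac{T^2}4\Big)\ge\frac{3\sin^2\theta}{4\sin^2\vartheta}>0,
\qquad
\frac1{\sin\theta}\le\frac1{\sin\vartheta}+\frac T2\le\frac3{2\sin\vartheta}.
\]
Together with $x-\theta\ge\sin(\vartheta-\theta)=\frac T2\sin\theta\sin\vartheta$, this gives the last inequality in \eqref{eP1}.

Next, \eqref{eTheta} can be written as $h\,(G(\theta))'+(h\sin\theta\cos\theta)'=h+hN\sin^2\theta$. Therefore
\begin{equation}\label{eId}
A+\int_0^LhN\sin^2\theta\,dx=\int_0^Lh\,(G(\theta))'\,dx .
\end{equation}
Integrating by parts on each side of $x_0$, the right-hand side equals $\pi w-\int|h'|G(t)$. Since $A=Lw-\int|h'|\,d\,dx$, we obtain \eqref{eP4}.

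Finally, on $(0,x_0)$ concavity gives
\[
h(x)\ge h(\theta)+h'(x)(x-\theta)\ge\omega h(\theta/\omega)+|h'|(d-t).
\]
By symmetry the resulting inequality holds on $(x_0,L)$ too. We insert it in \eqref{eId}, using $(G(\theta))'=2\theta'\sin^2\theta\ge0$ and $\int_0^\pi\omega h(s/\omega)G'(s)\,ds=J$. This proves \eqref{eP3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1D}]
The eigenvalue $\mu_1(h)$ is continuous under $L^2$ convergence of concave profiles \cite{HM}. So for the first inequality we may take $h$ positive and piecewise affine. Dilate the interval to the length $L=\sqrt{\mu_1(h)}$ and apply \eqref{eP3} with $N=0$. We get $A\ge J$, which is the first inequality. The second follows by testing with $\cos\pi x$.

If $F(h)=1$, then $\cos\pi x$ is an eigenfunction for $\sigma_1(h)$. Integrating the equation gives $\pi^2h\sin\pi x=\sigma_1(h)\sin\pi x$, so $h$ is constant.
\end{proof}

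\subsection{Thin triangles and existence of a maximizer}
The next lemma is \cite[Theorem 1.1]{HM}, with profiles allowed to vary along the sequence.

\begin{lemma}\label{lComp}
Let $\Omega_n$ be convex domains with $w_n/D_n\to0$. There is a concave profile $h$ with $\sup h=1$ such that, along a subsequence, $F(\Omega_n)\to F(h)$ and $A_n/(w_nD_n)\to\int_0^1h$.
\end{lemma}

\begin{proof}
Put $\Omega_n$ in normal position with $L=1$, and dilate it vertically by the factor $1/w_n$. The resulting sets $K_n$ lie in a unit square and have area at least $1/2$. A subsequence converges to a convex domain $K$, whose profile we call $h$. The radial maps $K\to K_n$ from an interior point are uniformly bi-Lipschitz. They tend to the identity, and so do their derivatives, almost everywhere in $K$ and on $\partial K$.

In the new variables the numerator in \eqref{eVar} is $\av{f_x^2+w_n^{-2}f_y^2}_{K_n}$, and arclength is $(dx^2+w_n^2dy^2)^{1/2}$. Test functions of $x$ alone show that the upper limits of the two minima in \eqref{eVar} are at most $\mu_1(h)$ and $\sigma_1(h)/\int h$. Conversely, take minimizers with mean zero and variance one. Transplanted to $K$, they are bounded in $H^1(K)$. A subsequence converges weakly in $H^1(K)$, and strongly in $L^2(K)$ and $L^2(\partial K)$, to a function of $x$ alone. Lower semicontinuity gives the matching lower limits.
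\end{proof}

\begin{proof}[Proof of Theorem \ref{tTri}]
Write $j=j_{1,1}$.

\noindent{\bf Neumann eigenvalue.} (See \cite{DSZ} for a detailed study of this eigenvalue.) Take $\mathcal T_\alpha=\{0<x<1,\ |y|<x\tan\alpha\}$. Its area is $\tan\alpha$, and its profile satisfies $\mu_1(h)=j^2$. In particular $\mu_1(\mathcal T_\alpha)\le j^2$. In Lemma \ref{lSlice} only even $n$ contribute, and $N=\frac13\tan^2\alpha+O(\alpha^4)$ uniformly. Hence
\begin{equation}\label{eTN}
A\mu_1\ge\frac{j^2\tan\alpha}{1+\max N}=j^2\alpha\,(1+O(\alpha^4)).
\end{equation}

\noindent{\bf Steklov eigenvalue.} Now scale the triangle so that $P=2$. The equal sides have length $\ell=1/(1+\sin\alpha)$ and the base has length $2(1-\ell)$. Let $s=j^2/4$ and $\phi(r)=J_0(j\sqrt r)$. This function is smooth, $-(r\phi')'=s\phi$ and $\phi'(1)=0$. Multiplying the equation by $1$, $\phi$, $r\phi$, $r\phi'$ and $r^2\phi'$ and integrating over $(0,1)$, we find, with $I=\int\phi^2$,
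\[
\int\phi=0,\qquad\int r\phi'^2=sI,\qquad\int r\phi'(r\phi)'=s\int r\phi^2,\qquad\int r\phi^2=\frac I3 .
\]
In polar coordinates $(r,\varphi)$ centred at the apex, with $|\varphi|<\alpha$, we use the test function
\[
v=\phi(r)+\frac s2\,r\phi(r)\,(\varphi^2-\alpha^2).
\]
The triangle lies in the sector of radius $1$, so
\begin{align*}
\int_{\mathcal T_\alpha}|\nabla v|^2
&\le2\alpha\int r\phi'^2-\frac43\alpha^3s\int r\phi'(r\phi)'+\frac23\alpha^3s^2\int r\phi^2+O(\alpha^5)\\
&=2\alpha sI\Big(1-\frac s9\alpha^2+O(\alpha^4)\Big).
\end{align*}
On the equal sides $v=\phi(r)$. On the base $r=1-O(\alpha)$, and since $\phi'(1)=0$ we have $v=\phi(1)+O(\alpha^2)$ there. Likewise $\phi=\phi(1)+O(\alpha^2)$ on $[\ell,1]$. Consequently $\av v_\partial=O(\alpha^3)$ and $\av{v^2}_\partial=I+O(\alpha^3)$. By \eqref{eVar},
\[
P\sigma_1\le\frac{j^2\alpha}2\Big(1-\frac{j^2}{36}\alpha^2+O(\alpha^3)\Big).
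\]
With \eqref{eTN}, this is the announced estimate.

\noindent{\bf Existence.} By Lemma \ref{lComp} and the bound $F(h)\le2$ of \cite{AAC}, a maximizing sequence cannot collapse. After normalization, a subsequence converges to a convex domain, and this domain is a maximizer.
\end{proof}

\section{Upper and lower bounds for $F(\Omega)$}\label{sBounds}

Theorem \ref{tBounds} rests on two geometric lemmas. The first gives $P\sigma_1\le12A/D^2$, which extends to plane domains Troesch's sharp inequality $\sigma_1(h)\le12\int h$ \cite{Tr}.

\begin{lemma}\label{lVar}
If the $x$-axis is parallel to a diameter of $\Omega$, then $\Var_\partial x\ge D^2/12$.
\end{lemma}

\begin{proof}
The endpoints of the diameter divide $\partial\Omega$ into two arcs. Variance is concave with respect to the measure, so it suffices to treat each arc separately. Parametrize one of them with constant speed by $s\in[0,1]$. Up to a reflection, its tangent angle $\beta\in[-\frac\pi2,\frac\pi2]$ is non-increasing, and $\eta=\sin\beta$ has integral zero. By the Cauchy--Schwarz inequality,
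\[
\Var x\ge12\operatorname{Cov}(x,s)^2=\frac1{12}\Big(\int_0^16s(1-s)\,x'(s)\,ds\Big)^2 .
\]
Now $\int x'=D$, and $x'$ is proportional to $\cos\beta$. So it is enough to prove $\int q\,(1-\cos\beta)\ge0$, where $q=1-6s(1-s)$ has integral zero. The function $1-\sqrt{1-\eta^2}$ is a positive superposition of the functions $(|\eta|-\lambda)_+$, $\lambda>0$. We are reduced to showing
\begin{equation}\label{eq}
\int_0^1q\,(|\eta|-\lambda)_+\,ds\ge0 .
\end{equation}

Let $s_1$, $s_2$ be the lengths of $\{\eta>\lambda\}$ and $\{\eta<-\lambda\}$. Let $m_1$, $m_2$ be the integrals of $(|\eta|-\lambda)_+$ over these sets. On the first set, $(|\eta|-\lambda)_+$ is a positive superposition of indicators of intervals $(0,s)$ with $s\le s_1$. On the second, the intervals are $(1-s,1)$ with $s\le s_2$. The mean of $q$ over any such interval is $k(s)=(1-s)(1-2s)$. If $s_1,s_2\le\frac12$, then \eqref{eq} is clear.

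Otherwise suppose, say, that $s_2>\frac12$. From $\int\eta=0$ we get $m_1+\lambda(1-s_2)\ge m_2+\lambda s_2$, so $m_1\ge m_2$. Put $k_0=k(1-s_2)>0$. Then $k\ge k_0$ on $[0,s_1]$. Since $k(s)+k(1-s)=(1-2s)^2\ge0$, we also have $k\ge-k_0$ on $[0,s_2]$. So the integral in \eqref{eq} is at least $k_0(m_1-m_2)\ge0$.
\end{proof}

The second lemma replaces the radial vector field behind the Kuttler--Sigillito estimate \cite{KS}, used in \cite{HM}, by a triangular field in the manner of Knothe \cite{Kn}.

\begin{lemma}\label{lTrace}
Every $g\in C^1(\R^2)$ satisfies $\av g_\partial\le\av g_\Omega+\frac D2\av{|\nabla g|}_\Omega$.
\end{lemma}

\begin{proof}
By approximation we may assume that $\Omega$ is smooth and strictly convex. By Cauchy's formula, normalized arclength is an average, over the directions of the $x$-axis, of the probability measures $|dx|/(2L)$ on $\partial\Omega$. It suffices to prove the inequality for one of these measures. We use \eqref{eDom} and scale so that $L=1$. Put
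\[
H(x)=\int_0^xh,\qquad \xi=\frac{Ax-H}h,\qquad X=\big(-\xi,\ -\xi(a'+\tau h')+A(\tau-\tfrac12)\big),
\]
where $y=a+\tau h$. With $\tilde g(x,\tau)=g(x,a+\tau h)$, integration by parts gives
\[
\int_\Omega X\cdot\nabla g=\int_0^1\!\!\int_0^1\big((H-Ax)\tilde g_x+A(\tau-\tfrac12)\tilde g_\tau\big)\,dx\,d\tau=\frac A2\int_{\partial\Omega}g\,|dx|-\int_\Omega g .
\]
It remains to prove $|X|\le D/2$.

The field is affine in $\tau$, so by reflections we may assume $\tau=0$ and $\xi=\xi(x)\ge0$. We claim that $-2X=(2\xi,A+2\xi a')$ belongs to $\overline\Omega-\overline\Omega$. By separation, it suffices to test this against the linear forms $y-sx$, $s\in\R$. A shear does not change $h$, $A$ or $\xi$, so we may take $s=0$. Thus we must show
\[
|A+2\xi a'(x)|\le M:=\max b-\min a .
\]
Clearly $A\le M$, so assume $\xi>0$. By concavity $H\ge xh(x)/2$, hence $A\ge h(x)(\frac12+\frac\xi x)$. Also $h(\tilde x)<h(x)\tilde x/x$ for $\tilde x>x$. For $0<\delta\le\min(2\xi,1-x)$ it follows that
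\[
\int_x^{x+\delta}(h-A)<\frac{h(x)}x\,\delta\Big(\frac x2+\frac\delta2-\xi\Big)\le\xi h(x)=\int_x^1(h-A).
\]
Therefore $x+2\xi<1$, and $h(\tilde x)\ge A$ at some point $\tilde x\ge x+2\xi$. If $a'(x)\ge0$, convexity of $a$ gives $M\ge b(\tilde x)-a(x)\ge A+2\xi a'(x)$. This inequality is trivial if $a'(x)<0$. Symmetrically, $A-2\xi b'\le M$. Finally $2\xi h'\le2\xi h/x\le2A$, so
\[
-(A+2\xi a')=-A+2\xi h'-2\xi b'\le A-2\xi b'\le M. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tBounds}]
Testing \eqref{eVar} with $x$ and using Lemma \ref{lVar}, we get $F\ge D^2\mu_1/12$. For smooth $f$ with $\av f_\Omega=0$, Lemma \ref{lTrace} applied to $f^2$ gives
\[
\Var_\partial f\le\av{f^2}_\Omega+D\av{|f||\nabla f|}_\Omega\le\Big(\frac1{\mu_1}+\frac D{\sqrt{\mu_1}}\Big)\av{|\nabla f|^2}_\Omega .
\]
Hence $F\le1+D\sqrt{\mu_1}$. We conclude with the classical bounds $\pi^2\le D^2\mu_1\le4j_{0,1}^2$ for plane convex domains \cite{PW,Ch,BB}.
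\end{proof}

\section{The sharp lower bound}\label{sSharp}

We begin with elongated domains, for which an explicit Steklov test function suffices.

\begin{proposition}\label{pThin}
Let $\Omega$ be a convex polygon in normal position, with $h>0$ on $[0,L]$, $w:=\max h$, $\mu_1(\Omega)=1$ and $L\le3.47$. Assume that either
\begin{enumerate}[(a)]
\item $w\le\frac12$, or
\item $\Omega$ is centrally symmetric, $w\le\frac43$ and $A\ge2.83\,w$.
\end{enumerate}
Then $f=\cos(\pi x/L)$ satisfies $\av{|\nabla f|^2}_\Omega\le\Var_\partial f$.
\end{proposition}

\begin{proof}
Put $\Sigma=a'^2+b'^2\le h'^2$. The function $c(h)/h^2$ is increasing and $c(\frac43)<0.68$, so \eqref{eN} gives $N\le\frac34T^2$. The one-dimensional eigenvalue in Lemma \ref{lPrufer} is at most $1$, by Lemma \ref{lSlice}. With $N$ replaced by $0$ it is at least $\mu_1(\Omega)=1$. After multiplying $N$ by a constant in $[0,1]$, we may therefore apply Lemma \ref{lPrufer}, and \eqref{eN} still holds. In particular $L\ge\pi$ and $0.905<\omega\le1$. We must prove
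\begin{equation}\label{eGoal}
J\le2A\Var_\partial f .
\end{equation}

The projection of arclength on the $x$-axis is $2\,dx+dE$, where
\[
dE=e\,dx+h(0)\delta_0+h(L)\delta_L,\qquad e=\sqrt{1+a'^2}+\sqrt{1+b'^2}-2 .
\]
On each side of $x_0$, both $e$ and $|h'|$ are non-increasing functions of $d$. Moreover
\begin{gather}
e\le|h'|,\qquad 2e\le\Sigma\le e\,(2+h'^2/2),\label{ee}\\
2\Var_\partial f=1+\frac1P\int\cos2\omega x\,dE-\frac2{P^2}\Big(\int\cos\omega x\,dE\Big)^2.\label{eV}
\end{gather}
We shall use that $\int_0^{d_0}p\chi\ge0$ whenever $p\ge0$ is non-increasing and $\int_0^d\chi\ge0$ for all $d\le d_0$. We call this Abel's inequality.

\noindent{\bf Case (a).} The measure $dE$ has mass at most $w$ on each side of $x_0$. Between $x_0$ and $L/2$ we have $|h'|\le2w/L$. So each half of $[0,L]$ has mass at most $w+w^2/L<0.58$. Apply the Cauchy--Schwarz inequality on the half which determines the sign of $\int\cos\omega x\,dE$. It shows that the term subtracted in \eqref{eV} is at most $0.17P^{-1}\int\cos^2\omega x\,dE$. Discarding the non-negative contribution of the atoms, and using \eqref{eP3}, we get
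\begin{equation}\label{eSum}
2A\Var_\partial f-J\ge\int_0^L\Big(R+\frac AP\,\gamma e\Big)dx,
\end{equation}
where
\[
\gamma=0.915\cos2\omega d-0.085,\qquad R=\big(2|h'|(d-t)\theta'-hN\big)\sin^2t .
\]
Since $wL/2\le A\le wL$ and $2L\le P\le2L+2w$, we have $0.215\,w\le A/P\le w/2$. Also $c=c(h)\le0.34h^2\le0.085$.

If $2(d-t)\theta'\ge gT$ for some $g\ge0$, then \eqref{eN} gives
\begin{equation}\label{eR}
R\ge\frac\Sigma h\,(g-c)\sin^2t .
\end{equation}
By \eqref{eP1} we may always take $g=\frac12\sin^2t$. Using \eqref{ee} and $|h'|\sin t\le hTd\le h$, we find
\[
-R\le\frac eh\Big(2\sin^2t+\frac{h^2}2\Big)\Big(c-\frac{\sin^2t}2\Big)_+\le\frac eh\Big(c+\frac{h^2}8\Big)^2\le0.055\,we .
\]
For $1.05\le d\le2.4$ there is a better bound.
\begin{itemize}
\item If $t\le2d/3$, then $\sin^2t\ge\sin^2(0.525)>0.25$. By \eqref{eP1} and $T\le1/d$ we may take $g=\frac23d(d-\frac12)\ge0.385$.
\item If $t\ge2d/3$, then $\sin t\ge0.644$. By \eqref{eP2}, $d-t\ge\frac T2\sin d\sin t$, so we may take $g=(1-\frac1{2d})\sin d\sin t\ge0.45\cdot0.644$.
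\end{itemize}
In both cases $(g-c)\sin^2t\ge0.075$, and \eqref{eR} gives $R\ge0.15\,e/w\ge0.6\,we$.

Next, $\gamma\ge-1$ everywhere, $\gamma\ge-0.42$ for $d\ge2.4$, and $\gamma\ge0$ for $d\ge2.7$. So the integrand in \eqref{eSum} is at least $we\,\chi(d)$, where
\[
\chi=\begin{cases}
\frac A{Pw}\gamma-0.055&\text{on }(0,1.05),\\
0.1&\text{on }(1.05,2.4),\\
-0.265&\text{on }(2.4,2.7),\\
-0.055&\text{on }(2.7,3.47).
\end{cases}
\]
For $d\le1.05$ the mean of $\gamma$ over $(0,d)$ is at least $0.915\sin(2.1)/2.1-0.085>0.29$, and $0.215\cdot0.29>0.055$. Furthermore $0.1\cdot1.35>0.265\cdot0.3+0.055\cdot0.77$. Hence $\int_0^d\chi\ge0$ for all $d$. Abel's inequality on each side of $x_0$ proves \eqref{eGoal}.

\noindent{\bf Case (b).} Here we may take $x_0=L/2$, and $dE$ is symmetric. By \eqref{eV} and Abel's inequality, $2\Var_\partial f\ge1$. Integrating by parts in $J$, it remains to show
\begin{equation}\label{eGoalb}
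(1-\omega^2)A\ge\frac\omega2\int_0^L|h'|\sin2\omega d\,dx .
\end{equation}
We have $0<t\le d\le1.735$. By \eqref{eP2},
\[
G(d)-G(t)\ge\sin(d-t)\,\big(1-\cos(d+t)\big)\ge2\sin(d-t)\sin d\sin t\ge T\sin^2t\,\sin^2d .
\]
Since $hN\le0.68\,|h'|T$, identity \eqref{eP4} gives
\[
(L-\pi)w\ge\int_0^L|h'|\Big(\frac12\sin2d-T\sin^2t\,(0.68-\sin^2d)\Big)dx .
\]
The factor $0.68-\sin^2d$ is positive only for $d<d_*:=\arcsin\sqrt{0.68}$. There it is at most $0.68\cos^2d$, while $T\sin^2t\le T(\cot d+T/2)^{-2}\le\frac12\tan d$. Therefore
\[
(L-\pi)w\ge\int_0^L|h'|\,\Psi'(d)\,dx,\qquad\Psi(d)=\tfrac12\sin^2d-0.17\sin^2\min(d,d_*).
\]
On the other hand,
\[
(1-\omega^2)A=(L-\pi)(1+\omega)\frac AL\ge1.55\,(L-\pi)w .
\]
For $d\le\pi/2$ we have $1.55\,\Psi\ge0.51\sin^2d$, and for $\pi/2\le d\le1.735$ we have $1.55\,\Psi>0.57$. In both ranges $1.55\,\Psi\ge\frac12\sin^2\omega d$. Abel's inequality now gives \eqref{eGoalb}.
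\end{proof}

For the other domains we take the Neumann eigenfunction itself as a test function. Let $z=(x,y)$, and let $u_s$ be the tangential derivative. If $\mu_1=1$, an eigenfunction $u$ satisfies Rellich's identity \cite{Re}
\begin{equation}\label{eRel}
\int_{\partial\Omega}(u^2-u_s^2)\,z\cdot\nu\,ds=2\int_\Omega u^2 ,
\end{equation}
obtained by multiplying the equation by $z\cdot\nabla u$. The computation is valid because, on a convex domain, $u\in H^2$ and $\int|\nabla^2u|^2\le\int(\Delta u)^2$ \cite{Gr}. We also use two known facts about a first eigenfunction on a smooth plane convex domain with $\mu_1=1$:
\begin{itemize}
\item $|\nabla u|^2+u^2\le\max u^2$ (Li and Yau \cite{LY});
\item if $D<j_{1,1}=3.83\ldots$, then $u$ has no interior critical point (Miyamoto \cite{Mi}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{tSharp}]
Suppose that $F(\Omega)\le1$, and scale so that $\mu_1=1$. By \eqref{eVar} and Theorem \ref{tBounds},
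\begin{equation}\label{eH}
\Var_\partial f\le\av{|\nabla f|^2}_\Omega\quad\text{for all }f\in H^1(\Omega),\qquad\pi\le D\le\sqrt{12}<3.47 .
\end{equation}

\noindent{\bf Class (i).} Here $w\le\sqrt{12}/7<\frac12$. Put $\Omega$ in normal position. Interpolating $a$ and $b$ piecewise affinely on $[\varepsilon,L-\varepsilon]$, we approximate $\Omega$ by polygons to which, after rescaling, Proposition \ref{pThin}(a) applies. In the limit, $f=\cos(\pi x/L)$ satisfies $\av{|\nabla f|^2}_\Omega\le\Var_\partial f$. By \eqref{eH}, $f$ is then a minimizer of the Steklov quotient. This is impossible, since $f$ is not harmonic.

\noindent{\bf Class (ii).} Let the origin be the centre of symmetry. We first show that
\begin{equation}\label{eAw}
A\ge2.835\,w .
\end{equation}
We give the argument for smooth $\Omega$. In general it is applied to smooth symmetric approximations, for which \eqref{eH} holds up to a factor $1+o(1)$.

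There is an odd first eigenfunction $u$, by an argument of Klartag \cite{Kl}. Indeed, if $u$ is an even one, its partial derivatives are odd and $\int|\nabla^2u|^2\le\int|\nabla u|^2$. So a non-zero partial derivative is again a first eigenfunction.

Normalize the odd eigenfunction by $\max u=1$. By the two facts recalled above, $u$ takes the values $\pm1$ on $\partial\Omega$, and $|u_s|\le\sqrt{1-u^2}$. Along the boundary, $u$ runs from $1$ to $-1$ and back. Hence
\[
\int_{\partial\Omega}u^2\,ds\ge\int_{\partial\Omega}\frac{u^2|u_s|}{\sqrt{1-u^2}}\,ds\ge\pi,\qquad\int_{\partial\Omega}\sqrt{1-u^2}\,|u_s|\,ds\ge\pi .
\]
With $Y=\int_{\partial\Omega}(1-u^2)\,ds$, this gives $Y\le P-\pi$ and $\int u_s^2\ge\pi^2/Y$. Since $u$ is odd, \eqref{eH} gives $\av{u^2}_\Omega=\av{|\nabla u|^2}_\Omega\ge1-Y/P$. Using $z\cdot\nu\ge w/2$ and \eqref{eRel}, we obtain
\[
\frac w2\Big(Y+\frac{\pi^2}Y\Big)\le\int_{\partial\Omega}(1-u^2+u_s^2)\,z\cdot\nu\,ds=2A\big(1-\av{u^2}_\Omega\big)\le\frac{2AY}P .
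\]
Writing $P=\pi(1+p)$, we conclude that $4A/w\ge\pi(1+p)(1+p^{-2})\ge3.61\,\pi$. This proves \eqref{eAw}.

Next let the strip of minimal width be horizontal. By \eqref{eH}, $\int_{\partial\Omega}(x^2-1)\,ds\le0$. We use $ds\le|dx|+|dy|$ where $|x|<1$, and $ds\ge|dy|$ elsewhere. Since $\int|dy|=2w$ and $\int|x||dy|\ge A$, we get
\[
0\ge-\frac83+\int_{\partial\Omega}(x^2-1)\,|dy|\ge-\frac83+\frac{A^2}{2w}-2w .
\]
With \eqref{eAw}, this yields $w<\frac43$. We now conclude as for class (i), using symmetric polygons and Proposition \ref{pThin}(b).

\noindent{\bf Class (iii).} Let the inscribed circle have centre $0$ and radius $r$, so that $z\cdot\nu=r=2A/P$. Let $u$ be a first eigenfunction with $\av{u^2}_\Omega=1$. By \eqref{eRel}, Wirtinger's inequality, \eqref{eH} and $P\ge2D\ge2\pi$,
\[
1=\av u_\partial^2+\Var_\partial u-\av{u_s^2}_\partial\le\av u_\partial^2+1-\frac{4\pi^2}{P^2}.
\]
The divergence theorem gives $\av u_\partial=\frac12\av{z\cdot\nabla u}_\Omega$ and $\av{|z|^2}_\partial=2\av{|z|^2}_\Omega$. Hence $\av u_\partial^2\le\frac18\av{|z|^2}_\partial$, and so
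\begin{equation}\label{eTan}
P^2\av{|z|^2}_\partial\ge32\pi^2>315 .
\end{equation}

Every vertex lies within distance $D-r$ of the origin. Averaging between points of tangency and vertices, we find
\[
\av{|z|^2}_\partial\le Q(r):=\tfrac13\big((\sqrt{12}-r)^2+2r^2\big).
\]
Sachs' inequality \cite{Sa} for convex curves states that $P^2\le54(\Var_\partial x+\Var_\partial y)$. Choose the $y$-axis in the direction of minimal width. By \eqref{eH} and the classical bound $w\le3r$,
\[
P^2\le54\big(1+\min(1,\tfrac94r^2)\big).
\]
Weinstock's inequality $P\sigma_1\le2\pi$ \cite{We} gives $A\le2\pi$, so $r\le\sqrt2$. The product of our bounds for $P^2$ and $\av{|z|^2}_\partial$ is convex in $r$ on $[0,\frac23]$ and on $[\frac23,\sqrt2]$. Its values at $0$, $\frac23$ and $\sqrt2$ are $216$, $313.7\ldots$ and $295.2\ldots$. This contradicts \eqref{eTan}.

\noindent{\bf Minimizing sequences.} Collapsing rectangles belong to classes (i) and (ii), and $F\to1$ along them. Both classes are closed under Hausdorff convergence, and $F>1$ in each. So a minimizing sequence must satisfy $w/D\to0$. By Lemma \ref{lComp} and Theorem \ref{t1D}, every limit profile is $h\equiv1$. Hence $A/(wD)\to1$.
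\end{proof}

\section{Open problems}\label{sOpen}

\begin{problem}
Prove that $F(\Omega)>1$ for every plane convex domain.
\end{problem}

By Theorems \ref{tBounds} and \ref{tSharp}, a counterexample would satisfy $w>D/7$ and $\pi^2\le D^2\mu_1\le12$. It would be neither centrally symmetric nor a circumscribed polygon. Up to similarities, the question is thus confined to a compact family of domains. The obstacle to extending the proof for class (ii) is that, without symmetry, the Neumann eigenfunction need not have zero mean on the boundary, nor opposite extreme values.

\begin{problem}
Determine the maximizers of $F$. Are they triangles?
\end{problem}

Theorems \ref{tTri} and \ref{tBounds} place the maximum in the interval $(2,5.81)$. The computations in \cite{HM} suggest that it is very close to $2$.

\end{document}
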